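\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,unicode]{hyperref}

\title[Cumulants, Tutte polynomials, and colourings]
  {Cumulants of the $q$-semicircular law, \\ Tutte polynomials, and colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cro}{cr}

\begin{document}

\begin{abstract}
Josuat-Vergès proved that the classical cumulants of the $q$-semicircular law
are, up to a power of $q-1$, sums of Tutte polynomials $T_G(1,q)$ over the
crossing graphs of connected matchings. We give a short proof. The $N$th power
of the exponential generating function of the moments counts matchings whose
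arches are coloured with $N$ colours, and the theorem is the coefficient of
$N$ in this statement. The proof needs no Möbius inversion, no exponential
formula, and no property of the Tutte polynomial beyond its defining recursion.
It also covers the free Poisson law, and it shows that the first variable of
the Tutte polynomial interpolates between classical and free cumulants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $[i]_q=1+q+\dots+q^{i-1}$, and define polynomials $m_n(q)$ by
\[
  \sum_{n\geq 0} m_n(q) z^n =
  \cfrac{1}{1-\cfrac{[1]_q z^2}{1-\cfrac{[2]_q z^2}{1-\ddots}}}.
\]
They are the moments of the $q$-semicircular law, which is semicircular at
$q=0$ and Gaussian at $q=1$, and which entered noncommutative probability with
the work of Bożejko and Speicher \cite{bozejko}. Its classical cumulants of odd
order vanish, and the others begin with
\[
  k_2(q)=1,\qquad k_4(q)=q-1,\qquad k_6(q)=(q-1)^2(q+5).
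\]
Josuat-Vergès \cite[Theorem~3.4]{jv} explained this pattern: the quotient
\[
  \tilde k_{2n}(q)=\frac{k_{2n}(q)}{(q-1)^{n-1}}
\]
is the sum of $T_G(1,q)$ over the crossing graphs $G$ of the connected matchings
with $n$ arches, so it is a polynomial with nonnegative coefficients. This
result has recently been applied to the double-scaled SYK model
\cite{basu,gorsky}.

We know of two earlier routes to it for general $q$. The original one applies
Möbius inversion in the lattice of set partitions, and evaluates the resulting
alternating sums by deletion and contraction. The other, which is shorter, is
Mayer's cluster expansion. There one expands the weight of a matching over
subsets of its crossings, splits each subset into components in order to apply
the exponential formula, and recognizes the spanning subgraph expansion of the
Tutte polynomial. As this expansion is in powers of $q-1$, positivity comes from
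a second description of that polynomial. Dołęga \cite[Lemma~2.3]{dolega}
reproved the key proposition of \cite{jv} by such a subgraph expansion, and Zhao
\cite[Section~17]{zhao} applies one directly to crossings in the study of a
braided central limit law. See \cite{scott} for the general method.

The purpose of this note is to prove the formula, Theorem~\ref{main} below,
without decomposing anything into components. We compute the powers of the
moment series instead of its logarithm. The $N$th power simply colours the
arches with $N$ colours, and the logarithm is its term of degree one in $N$.
Writing $Z_G(N)$ for the weighted number of colourings of a graph $G$, the whole
argument is
\[
  k_{2n}(q)=[N^1]\sum_{\sigma} Z_{G(\sigma)}(N)
  =(q-1)^{n-1}\sum_{\sigma\text{ connected}} T_{G(\sigma)}(1,q).
\]
The first equality is the rule for multiplying power series
(Section~\ref{sec:colour}), and the second is one induction
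(Section~\ref{sec:linear}). Sections~\ref{sec:poisson} and~\ref{sec:free} give
by-products and are not needed for the proof.

The tools are classical, and our contribution is their use on this problem.
Reading a cumulant as a coefficient of $N$ is an old idea, see
\cite[Section~1]{scott}, on which Hasebe and Saigo \cite{hasebe} based their
definition of monotone cumulants. The polynomial $Z_G$ is the partition function
of the Potts model, whose link with $T_G$ and limit $N\to0$ are well known
\cite{fortuin,sokal}. It was obtained from an $N$th power by Tutte
\cite{tutte67} for complete graphs, and Scott and Sokal \cite{scott} treat an
arbitrary fixed graph. Gorsky, Kovalenko and Nechaev \cite{gorsky} start from
the theorem of \cite{jv} and interpret it as a Potts model with zero states.

\section{Preliminaries}
\label{sec:prelim}

All series are formal, and $q$ is an indeterminate. The {\it cumulants} are
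defined by
\[
  K(z)=\sum_{n\geq1}k_n(q)\frac{z^n}{n!}=\log F(z),
  \qquad\text{where}\qquad
  F(z)=\sum_{n\geq0}m_n(q)\frac{z^n}{n!}.
\]

A {\it matching} of a finite set of integers is a partition of it into pairs,
called {\it arches}. Two arches {\it cross} if they can be written $\{i,j\}$ and
$\{k,\ell\}$ with $i<k<j<\ell$. The {\it crossing graph} $G(\sigma)$ of a
matching $\sigma$ has the arches as vertices and the crossing pairs as edges;
its number of edges is $\cro(\sigma)$. Let $\mathcal M(n)$ be the set of
matchings of $\{1,\dots,n\}$, which is empty for odd $n$. Like the earlier
proofs, we start from the classical description of the moments \cite{ismail}:
\begin{equation}\label{moments}
  m_n(q)=\sum_{\sigma\in\mathcal M(n)}q^{\cro(\sigma)}.
\end{equation}

Graphs are finite, have at least one vertex, and may have loops and multiple
edges. We write $G\backslash e$ and $G/e$ for the deletion and the contraction
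of an edge $e$; they coincide if $e$ is a loop. The {\it Tutte polynomial}
\cite{tutte54} is defined, as in \cite{jv}, by $T_G=1$ if $G$ has no edge, and
otherwise, for any edge $e$, by
\begin{equation}\label{tutte}
  T_G(x,y)=
  \begin{cases}
    y\,T_{G\backslash e}(x,y) & \text{for a loop,}\\
    x\,T_{G/e}(x,y) & \text{for a bridge,}\\
    T_{G\backslash e}(x,y)+T_{G/e}(x,y) & \text{for any other edge.}
  \end{cases}
\end{equation}
Its coefficients are visibly nonnegative integers.

Finally, $\sigma$ is {\it connected} if $G(\sigma)$ is, and
$\mathcal M^c(n)\subset\mathcal M(n)$ is the set of connected matchings.

\begin{rem}\label{interval}
In \cite{jv}, connected means that no proper nonempty interval is a union of
arches. We recall why this is the same. If such an interval exists, the arches
inside it cross none outside, so $G(\sigma)$ is disconnected. Conversely, let
$a$ and $b$ be the extreme points of a component $C$ of $G(\sigma)$. Suppose an
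arch has a point $x$ in $[a,b]$ and a point outside. It is not in $C$, and since
$C$ is connected, some arch of $C$ has points on both sides of $x$. These two
arches cross, a contradiction. So $[a,b]$ is a union of arches, and it is proper
if $C$ avoids the point $1$.
\end{rem}

\section{\texorpdfstring{A colouring formula for $k_n(q)$}
  {A colouring formula for kn(q)}}
\label{sec:colour}

Define $m_n(q;N)$ by
\[
  \sum_{n\geq0}m_n(q;N)\frac{z^n}{n!}=F(z)^N
  =1+NK(z)+\frac{N^2}{2!}K(z)^2+\cdots.
\]
Since $K(0)=0$, each $m_n(q;N)$ is a polynomial in $N$, and for $n\geq 1$ its
coefficient of degree one is
\begin{equation}\label{linear}
  [N^1]\,m_n(q;N)=k_n(q).
\end{equation}

\begin{defn}
For a graph $G=(V,E)$ and an integer $N\geq1$, let
\[
  Z_G(N)=\sum_{f:V\to\{1,\dots,N\}}q^{\operatorname{mono}(f)},
\]
where $\operatorname{mono}(f)$ is the number of {\it monochromatic} edges, that
is, edges whose two ends have the same colour under $f$.
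\end{defn}

\begin{lem}\label{power}
For all integers $n,N\geq1$,
\[
  m_n(q;N)=\sum_{\sigma\in\mathcal M(n)}Z_{G(\sigma)}(N).
\]
\end{lem}

\begin{proof}
Multiplying out $F(z)^N$ gives
$m_n(q;N)=\sum m_{\#B_1}(q)\cdots m_{\#B_N}(q)$, summed over the colourings of
$\{1,\dots,n\}$ with $N$ colours, where $B_i$ is the possibly empty set of
points of colour $i$. By \eqref{moments}, the $i$th factor chooses a matching of
$B_i$, with weight $q$ per crossing. Altogether we choose a matching of
$\{1,\dots,n\}$ and a colour for each arch, with weight $q$ per crossing of two
arches of the same colour.
\end{proof}

By Proposition~\ref{graph} below, for $\sigma\in\mathcal M(2n)$ the function
$Z_{G(\sigma)}(N)$ is a polynomial in $N$, whose coefficient of degree one is
$(q-1)^{n-1}T_{G(\sigma)}(1,q)$ if $\sigma$ is connected and $0$ otherwise. The
two sides of Lemma~\ref{power} are thus polynomials that agree at all positive
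integers, so they have the same coefficient of $N$. With \eqref{linear} and the
nonnegativity noted after \eqref{tutte}, this gives the result.

\begin{thm}[Josuat-Vergès \cite{jv}]\label{main}
For every $n\geq1$,
\[
  k_{2n}(q)=(q-1)^{n-1}\sum_{\sigma\in\mathcal M^c(2n)}T_{G(\sigma)}(1,q).
\]
Hence $\tilde k_{2n}(q)$ is a polynomial whose coefficients are nonnegative
integers.
\end{thm}

For example, the three matchings of four points give
$m_4(q;N)=N^2+N^2+N(N-1+q)$, and the coefficient of $N$ is $k_4(q)=q-1$.

\section{The linear term of the colouring polynomial}
\label{sec:linear}

For a graph $G=(V,E)$, put $t_G=(q-1)^{\#V-1}\,T_G(1,q)$ if $G$ is connected,
and $t_G=0$ otherwise.

\begin{prop}\label{graph}
The function $Z_G(N)$ is a polynomial in $N$, and $[N^1]\,Z_G(N)=t_G$.
\end{prop}

\begin{proof}
We use induction on $\#E$. If there is no edge, then $Z_G(N)=N^{\#V}$, and both
sides are $1$ for $\#V=1$ and $0$ for $\#V>1$. Otherwise pick an edge $e$. Its
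weight in a colouring is $1+(q-1)$ if it is monochromatic, and $1$ if not. The
colourings in which it is monochromatic are the colourings of $G/e$, so
\begin{equation}\label{rec}
  Z_G=Z_{G\backslash e}+(q-1)Z_{G/e}.
\end{equation}
It suffices to see that $t_G=t_{G\backslash e}+(q-1)t_{G/e}$ as well. If $G$ is
disconnected, all three terms vanish. If $G$ is connected, this is \eqref{tutte}
at $(1,q)$ multiplied by $(q-1)^{\#V-1}$. Indeed, for a loop the right-hand side
is $q\,t_{G\backslash e}$. For any other edge, $G/e$ is connected with one vertex
fewer, and $G\backslash e$ is disconnected exactly when $e$ is a bridge.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\begin{rem}
This proposition is a known property of the Potts model \cite{fortuin,sokal}.
The device of giving disconnected graphs the value $0$, so that bridges obey the
general rule, is taken from the proof of \cite[Proposition~4.1]{jv}. The
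alternating sum studied there is what one finds on grouping colourings by their
colour classes before taking the coefficient of $N$. Leaving them ungrouped is
what makes both Lemma~\ref{power} and \eqref{rec} immediate.
\end{rem}

\section{\texorpdfstring{The case $q=0$, proper colourings and the free Poisson law}
  {The case q=0, proper colourings and the free Poisson law}}
\label{sec:poisson}

Two blocks of a set partition $\pi$ {\it cross} if there are $i<k<j<\ell$ with
$i,j$ in one block and $k,\ell$ in the other. This defines a crossing graph
$G(\pi)$, and Remark~\ref{interval} holds with blocks in place of arches. Let
$\mathcal P(n)$ be the set of partitions of $\{1,\dots,n\}$, and let
$\mathcal P^c(n)$ and $\mathcal{NC}(n)$ consist of those whose graph is
respectively connected and edgeless. The {\it free cumulants} $c_n$ of any
sequence $m_0=1,m_1,m_2,\dots$ are uniquely determined by \cite{nica}
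\begin{equation}\label{free}
  m_n=\sum_{\pi\in\mathcal{NC}(n)}c_\pi,
  \qquad\text{where}\qquad c_\pi=\prod_{b\in\pi}c_{\#b}.
\end{equation}

Repeat the proof of Lemma~\ref{power} with \eqref{free} in place of
\eqref{moments}. We now choose a noncrossing partition of each colour class.
This is the same as a partition $\pi\in\mathcal P(n)$ with a colouring of
$G(\pi)$ that has no monochromatic edge. So the $n$th moment of the $N$th power
is $\sum_{\pi\in\mathcal P(n)}c_\pi\,Z_{G(\pi)}(N)|_{q=0}$, and
Proposition~\ref{graph} gives its coefficient of $N$:

\begin{thm}[Josuat-Vergès \cite{jv}, see also \cite{arizmendi}]
The classical cumulants of a sequence with free cumulants $c_n$ are
\[
  k_n=\sum_{\pi\in\mathcal P^c(n)}(-1)^{\#\pi-1}\,T_{G(\pi)}(1,0)\,c_\pi.
\]
\end{thm}

The free Poisson law of parameter $\lambda$ is the case $c_\pi=\lambda^{\#\pi}$.

\section{From classical to free cumulants}
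\label{sec:free}

The last section of \cite{jv} asks why connected matchings govern both the
classical and the free cumulants of the $q$-semicircular law, and suggests that
some quantity interpolates between them. Keeping all the powers of $N$ provides
one. Let $c_n(q;N)$ be the free cumulants of the sequence $m_n(q;N)$.

\begin{thm}\label{interpolation}
For every $n\geq1$,
\[
  \frac{c_{2n}(q;N)}{N}
  =(q-1)^{n-1}\sum_{\sigma\in\mathcal M^c(2n)}
   T_{G(\sigma)}\Big(1+\frac{N}{q-1},\,q\Big).
\]
This polynomial in $N$ is the classical cumulant of order $2n$ of the
$q$-semicircular law at $N=0$, and its free cumulant of order $2n$ at $N=1$.
\end{thm}

\begin{proof}
We use the decomposition of Lehner \cite{lehner}. Let $C$ and $D$ be two
components of $G(\sigma)$, with $D$ containing the smallest point of the two.
By Remark~\ref{interval}, the interval spanned by $C$ is a union of arches. As
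$D$ is connected and has a point outside this interval, it lies entirely
outside. So the point sets of the components form a noncrossing partition.
Conversely, connected matchings placed on the blocks of a noncrossing partition
are the components of their union. Since $Z_G$ is multiplicative over
components, comparing Lemma~\ref{power} with \eqref{free} gives
\[
  c_{2n}(q;N)=\sum_{\sigma\in\mathcal M^c(2n)}Z_{G(\sigma)}(N).
\]
For a connected graph $G=(V,E)$ we have the classical identity
\[
  Z_G(N)=N(q-1)^{\#V-1}\,T_G\Big(1+\frac N{q-1},\,q\Big).
\]
It follows by induction from \eqref{tutte} and \eqref{rec}. The only new point
is that a bridge $e$ satisfies $Z_{G\backslash e}=NZ_{G/e}$, as one sees by
cyclically shifting the colours on one side of $e$. This proves the formula. The
value at $N=0$ is given by Theorem~\ref{main}, and the value at $N=1$ by
$m_n(q;1)=m_n(q)$.
\end{proof}

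For $n=3$, the crossing graphs are three paths and a triangle, and we obtain
\[
  3(N+q-1)^2+q^3+3(N-1)q+(N-1)(N-2).
\]
This is $k_6(q)=q^3+3q^2-9q+5$ at $N=0$, and the free cumulant $q^3+3q^2$ at
$N=1$.

\section{Final remarks}

The cluster expansion is also brief for a reader who grants the exponential
formula and the equivalence between the subgraph expansion and the recursion
\eqref{tutte}. The saving here is that neither has to be granted or proved.
The induction in Proposition~\ref{graph} is about as long as a proof of that
equivalence at $x=1$ alone, and all that remains is to multiply series and read
off a coefficient.

For $0\leq q\leq1$ and a positive integer $N$, the numbers $m_n(q;N)$ are the
moments of a sum of $N$ independent $q$-semicircular variables.
Theorem~\ref{interpolation} therefore computes the free cumulants of a classical
convolution power. It interpolates between two sequences of cumulants, and does
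not provide a notion of independence lying between the classical and free ones.

\end{document}
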